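\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RN}{\mathcal{RN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\aco}{aco}
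\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\QNA}{QNA}
\DeclareMathOperator{\UQNA}{UQNA}
\DeclareMathOperator{\ASE}{ASE}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quasi norm attainment and Radon-Nikod\'ym operators]{On quasi norm attainment and Radon-Nikod\'ym operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an operator between Banach spaces can be approximated by quasi norm attaining operators, for all equivalent norms on its domain and range, if and only if it is a Radon-Nikod\'ym operator. This gives the optimal isomorphic form of a theorem of Choi, Choi, Jung and Mart\'in on strong Radon-Nikod\'ym operators. Rank-one perturbations suffice for the approximation, and the Radon-Nikod\'ym operators which do not uniquely quasi attain their norm form a $\sigma$-porous set. The same argument shows that the exceptional set in Bourgain's theorem on norm attaining operators is $\sigma$-porous. We also characterize the endomorphisms which are approximable when a single norm is used on both sides, and deduce that a space has the Radon-Nikod\'ym property exactly when its norm attaining endomorphisms are dense for every equivalent norm. Finally, we answer a question of the same four authors by constructing a strictly convex space $Y$ without the Radon-Nikod\'ym property such that quasi norm attaining operators from $L_1[0,1]$ to $Y$ are dense.
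\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$, $Y$, $Z$ are nonzero Banach spaces over $\KK=\mathbb{R}$ or $\mathbb{C}$, and $\T$ is the set of scalars of modulus one. The symbols $B_X$, $S_X$, $X^*$ and $\Lin(X,Y)$ stand for the closed unit ball, the unit sphere, the dual, and the space of bounded linear operators. We write $\aco$ for the absolutely convex hull and $x^*\otimes y$ for the operator $x\longmapsto x^*(x)y$. A \emph{renorming} of $X$ is the space $X$ with an equivalent norm. It is a \emph{$(1+\eps)$-renorming} if each of the two norms is at most $1+\eps$ times the other.

The set of operators which attain their norm is denoted by $\NA(X,Y)$. Its denseness in $\Lin(X,Y)$ has been studied since the work of J.~Lindenstrauss \cite{Lin}. We will deal with three variants of norm attainment. The first two are due to G.~Choi, Y.~S.~Choi, M.~Jung and M.~Mart\'in \cite{CCJM}, and the third to J.~Bourgain \cite{Bou}. Call a sequence $(x_n)\subseteq B_X$ \emph{maximizing} for $T$ if $\|Tx_n\|\longrightarrow\|T\|$.

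\begin{definition}
Let $T\in\Lin(X,Y)$.
\begin{enumerate}
\item[(a)] $T$ \emph{quasi attains its norm} toward $u\in Y$, written $T\in\QNA(X,Y)$, if $Tx_n\longrightarrow u$ for some maximizing sequence $(x_n)$.
\item[(b)] $T$ \emph{uniquely quasi attains its norm} toward $u\in Y$, written $T\in\UQNA(X,Y)$, if for every maximizing sequence $(x_n)$ there is $(\theta_n)\subseteq\T$ with $T(\theta_nx_n)\longrightarrow u$.
\item[(c)] $T$ is \emph{absolutely strongly exposing}, written $T\in\ASE(X,Y)$, if there is $x_0\in B_X$ such that for every maximizing sequence $(x_n)$ there is $(\theta_n)\subseteq\T$ with $\theta_nx_n\longrightarrow x_0$.
\end{enumerate}
\end{definition}

Clearly $\ASE\subseteq\NA\cap\UQNA$ and $\NA\cup\UQNA\subseteq\QNA$. Bourgain \cite{Bou} proved that $\ASE(X,Y)$ is a dense $G_\delta$ set when $X$ has the Radon-Nikod\'ym property (RNP). The main theorem of \cite{CCJM} (Theorem~3.1 there; we use the numbering of the arXiv version) puts the hypothesis on the image: if $T$ is a \emph{strong Radon-Nikod\'ym operator}, meaning that $\overline{T(B_X)}$ is an RNP set, then $T\in\overline{\UQNA(X,Y)}$. In the other direction, a space without the RNP has two renormings between which the identity is not a limit of norm attaining operators (R.~Huff \cite{Huff}, refining \cite{Bou}), nor of quasi norm attaining ones \cite[Proposition~2.9]{CCJM}. Later work has dealt with residuality \cite{JMR}, with the class $\NA\cap\UQNA$ \cite{RSE}, and with $\sigma$-porosity of the exceptional set. The last was obtained by M.~Bachir \cite{Bachir} under a uniform separation hypothesis on the domain, such as property $\alpha$ or uniform convexity.

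Our purpose is to determine exactly for which operators the conclusion of \cite[Theorem~3.1]{CCJM} holds regardless of the norms. The answer is a classical operator ideal.

\begin{definition}
$T\in\Lin(X,Y)$ is a \emph{Radon-Nikod\'ym operator}, written $T\in\RN(X,Y)$, if for every $X$-valued measure $m$ of bounded variation, $T\circ m$ has a Bochner derivative with respect to the variation of $m$.
\end{definition}

The linear space $\RN(X,Y)$ contains the strong Radon-Nikod\'ym operators and all operators which factor through a space with the RNP. A quotient map from $\ell_1$ onto $c_0$ is Radon-Nikod\'ym but not strong Radon-Nikod\'ym, and there are Radon-Nikod\'ym operators which factor through no space with the RNP \cite{GJ}.

In Section~\ref{sec:positive} we show that every Radon-Nikod\'ym operator has arbitrarily small rank-one perturbations in $\UQNA(X,Y)$, and that the operators outside $\UQNA(X,Y)$ form a $\sigma$-porous subset of $\RN(X,Y)$ (Theorem~\ref{theo:main}). The proof in \cite{CCJM} applies the Bourgain-Stegall principle \cite{Stegall} to the RNP set $\overline{T(B_X)}$. No such set is available here, and we argue directly in $X^{**}$. The closest earlier result for Radon-Nikod\'ym operators that we know is due to L.~Garc\'ia-Lirola and M.~Raja \cite{GLR}: for a dense $G_\delta$ set of functionals, the slices of a given bounded set have images whose diameters tend to zero.

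Section~\ref{sec:converse} contains the converse. Any other operator is pushed out of $\overline{\QNA(X,Y)}$ by arbitrarily small changes of the two norms (Theorem~\ref{theo:char}). For endomorphisms one norm is enough, the only exceptions being the multiples of the identity (Theorem~\ref{theo:endo}). In Section~\ref{sec:strict} we solve \cite[Problem~7.2]{CCJM} in the negative, and Section~\ref{sec:remarks} discusses what remains open.

\section{Radon-Nikod\'ym operators: the positive result}\label{sec:positive}

A subset $P$ of a metric space $M$ is \emph{porous} if there are $\lambda,r_0\in(0,1]$ with the following property: for all $s\in P$ and $0<r\leq r_0$, there is $s_1\in M$ with $d(s,s_1)\leq r$ such that the open ball of center $s_1$ and radius $\lambda r$ misses $P$. Up to the constants, this is the notion used in \cite{Bachir,DR}. Countable unions of porous sets are called \emph{$\sigma$-porous}. They are meager, so their complements are dense when $M$ is complete.

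\begin{theorem}\label{theo:main}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item[\textup{(a)}] Let $T\in\RN(X,Y)$. For every $x^*$ outside a $\sigma$-porous subset of $X^*$, there is $v\in S_Y$ such that $T+x^*\otimes v\in\UQNA(X,Y)$. In particular, $T\in\overline{\UQNA(X,Y)}$.
\item[\textup{(b)}] Let $\E\subseteq\RN(X,Y)$ be stable under the addition of rank-one operators. Then $\E\setminus\UQNA(X,Y)$ is $\sigma$-porous in $\E$.
\end{enumerate}
\end{theorem}

Part (b) applies to $\RN(X,Y)$ itself, and also to the spaces of compact and of weakly compact operators.

We need some preparation. A \emph{slice} of a nonempty bounded set $C\subseteq X$ is a set of the form
\[
\bigl\{x\in C\colon \re z^*(x)>\sup\nolimits_C\re z^*-\alpha\bigr\},\qquad z^*\in S_{X^*},\ \alpha>0.
\]
The Radon-Nikod\'ym hypothesis will enter through the following result of O.~I.~Reinov. Both conditions in it depend only on the underlying real spaces.

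\begin{lemma}[{\cite[Theorem~1]{Reinov}; see also \cite[Corollary~2.2]{GLR}}]\label{lemma:reinov}
An operator $R\in\Lin(X,Z)$ is Radon-Nikod\'ym if and only if, for every $\eps>0$, each nonempty bounded subset of $X$ has a slice $\Sigma$ with $\diam R(\Sigma)<\eps$.
\end{lemma}

The next lemma is a form of the well-known local character of $\sigma$-porosity (see \cite{Zaj}).

\begin{lemma}\label{lemma:local}
Let $B$ be a subset of a metric space $M$. Suppose that every nonempty $A\subseteq B$ has a nonempty relatively open subset which is $\sigma$-porous in $M$. Then $B$ is $\sigma$-porous in $M$.
\end{lemma}

\begin{proof}
Put $B_0=B$. As long as $B_\alpha\neq\emptyset$, choose a nonempty $\sigma$-porous set $U_\alpha$ which is relatively open in $B_\alpha$, and put $B_{\alpha+1}=B_\alpha\setminus U_\alpha$. At limit ordinals take intersections. The sets $U_\alpha$ cover $B$. Write $U_\alpha=\bigcup_mP_{\alpha,m}$, where $P_{\alpha,m}$ is porous with $\lambda=r_0=1/m$ (and possibly empty), and let
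\[
P_{\alpha,m,n}=\{s\in P_{\alpha,m}\colon\dist(s,B_{\alpha+1})>1/n\},
\]
with $\dist(s,\emptyset)=\infty$. These sets still cover $B$, since $U_\alpha$ is open in $B_\alpha$. If $\alpha<\beta$, then $P_{\beta,m,n}\subseteq B_{\alpha+1}$ is at distance at least $1/n$ from $P_{\alpha,m,n}$. Hence $\bigcup_\alpha P_{\alpha,m,n}$ is porous with $\lambda=1/m$ and $r_0=\min\{1/m,1/(2n)\}$.
\end{proof}

For $S\in\Lin(X,Y)$ and $\delta>0$, we set
\[
N(S,\delta)=\{x\in B_X\colon\|Sx\|>\|S\|-\delta\},\qquad
F(S)=\bigcap_{\delta>0}\overline{N(S,\delta)}^{\,w^*}\subseteq B_{X^{**}}.
\]
The set $F(S)$ is nonempty and weak$^*$ compact. If it misses a weak$^*$ closed set $L$, then by compactness so does $\overline{N(S,\delta)}^{\,w^*}$ for some $\delta$. Since $N(S',\delta/3)\subseteq N(S,\delta)$ whenever $\|S'-S\|\leq\delta/3$, it follows that
\begin{equation}\label{eq:open}
\{S\in\Lin(X,Y)\colon F(S)\cap L=\emptyset\}\ \text{ is open.}
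\end{equation}

To treat both parts of the theorem at once, call a set $\E\subseteq\Lin(X,Y)$ \emph{admissible} if, for all $S\in\E$, $x\in X$ and $z^*\in X^*$, there is $y\in S_Y$ with
\[
S+z^*\otimes y\in\E\qquad\text{and}\qquad\|Sx+z^*(x)y\|=\|Sx\|+|z^*(x)|.
\]
Every set which is stable under the addition of rank-one operators is admissible: take for $y$ a suitable multiple of $Sx$, or any unit vector if $Sx=0$.

\begin{lemma}\label{lemma:porous}
Let $\E$ be admissible, let $L\subseteq B_{X^{**}}$ be weak$^*$ compact and absolutely convex, and let $0<c\leq1$. Denote by $P(L,c)$ the set of those $S\in\E$ such that $F(S)\cap L\neq\emptyset$ and every $N(S,\delta)$ contains a point $x$ with $\dist(x,L)>c$. Then $P(L,c)$ is porous in $\E$.
\end{lemma}

We allow $L=\emptyset$, in which case $P(L,c)=\emptyset$.

\begin{proof}
Let $S\in P(L,c)$ and $r>0$. Take $x\in N(S,cr/4)$ with $\dist(x,L)>c$. Separating $x$ from the weak$^*$ compact set $L+cB_{X^{**}}$, we get $z^*\in X^*$ with $\|z^*\|=r$ and
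\[
|z^*(x)|>h+cr,\qquad\text{where } h=\max_{\xi\in L}|\xi(z^*)|.
\]
Let $S_1=S+z^*\otimes y\in\E$ be given by admissibility. Then $\|S_1-S\|=r$ and $\|S_1\|>\|S\|+h+3cr/4$.

If $\|S'-S_1\|<cr/4$, we have
\[
\|S'\|>\|S\|+h+\frac{cr}{2}\qquad\text{and}\qquad\|S'w\|\leq\|S\|+|z^*(w)|+\frac{cr}{4}\quad\text{for }w\in B_X.
\]
Thus $|z^*(w)|>h+cr/8$ for all $w\in N(S',cr/8)$, and so $|\xi(z^*)|\geq h+cr/8$ for all $\xi\in F(S')$. Therefore $F(S')\cap L=\emptyset$ and $S'\notin P(L,c)$.
\end{proof}

Given $R\in\Lin(X,Z)$ and $\eps>0$, let $G(R,\eps)$ be the set of those $S\in\Lin(X,Y)$ for which there are $\delta>0$ and $D\subseteq B_X$ with
\[
N(S,\delta)\subseteq\T D\qquad\text{and}\qquad\diam R(D)\leq\eps.
\]
The following proposition is the central step. Its proof borrows the minimality argument familiar from the theory of usco maps \cite{Phelps}. The use of weak$^*$ compact convex sets and their distance to points of $X$ was suggested by \cite{GM}, and porosity arguments of this type go back to \cite{PZ}.

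\begin{prop}\label{prop:key}
Let $\E\subseteq\Lin(X,Y)$ be admissible, $R\in\RN(X,Z)$ and $\eps>0$. Then $\E\setminus G(R,\eps)$ is $\sigma$-porous in $\E$.
\end{prop}

\begin{proof}
Let $A\subseteq\E\setminus G(R,\eps)$ be nonempty. By Lemma~\ref{lemma:local}, it suffices to find a nonempty relatively open subset of $A$ which is $\sigma$-porous.

Consider the weak$^*$ compact absolutely convex subsets of $B_{X^{**}}$ which meet $F(S)$ for every $S\in A$. This family contains $B_{X^{**}}$ and, by compactness, the intersection of each of its chains. Zorn's lemma provides a minimal member $L$.

Apply Lemma~\ref{lemma:reinov} to $C=\{x\in X\colon\dist(x,L)\leq1\}$, which is bounded and contains $0$. We obtain $z^*\in S_{X^*}$ and $0<\alpha<1$ such that the slice
\[
\Sigma=\bigl\{x\in C\colon\re z^*(x)>\sup\nolimits_C\re z^*-5\alpha\bigr\}
\]
satisfies $\diam R(\Sigma)<\eps$. Put $h=\max_{\xi\in L}|\xi(z^*)|$, so that $\sup_C\re z^*\leq h+1$. Consider the (possibly empty) set
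\[
D=\{x\in B_X\colon\dist(x,L)\leq\alpha,\ \re z^*(x)>h-3\alpha\}.
\]
Fix $b\in B_X$ with $\re z^*(b)>1-\alpha$. For $x\in D$, the point $x+(1-\alpha)b$ lies in $C$, and
\[
\re z^*\bigl(x+(1-\alpha)b\bigr)>h-3\alpha+(1-\alpha)^2>h+1-5\alpha.
\]
So a translate of $D$ is contained in $\Sigma$, and $\diam R(D)\leq\eps$.

Next, consider the weak$^*$ compact absolutely convex (possibly empty) sets
\[
L_1=\{\xi\in L\colon|\xi(z^*)|\leq h-\alpha\},\qquad L_2=\{\xi\in B_{X^{**}}\colon|\xi(z^*)|\leq h-3\alpha\}.
\]
As $L_1\neq L$, minimality shows that $U=\{S\in A\colon F(S)\cap L_1=\emptyset\}$ is nonempty. It is open in $A$ by \eqref{eq:open}. We claim that
\[
U\subseteq P(L,\alpha)\cup P(L_2,\alpha),
\]
which finishes the proof by Lemma~\ref{lemma:porous}.

Suppose that $S\in U$ belongs to neither set. Since $F(S)$ meets $L\setminus L_1$, every $N(S,\delta)$ contains a point $x$ with $|z^*(x)|>h-\alpha$, and hence with $\dist(x,L_2)>\alpha$. As $S\notin P(L_2,\alpha)$, this forces $F(S)\cap L_2=\emptyset$. So, for small $\delta$, we have $|z^*(x)|>h-3\alpha$ for all $x\in N(S,\delta)$. On the other hand, $F(S)$ meets $L$ and $S\notin P(L,\alpha)$. So, for small $\delta$, we also have $\dist(x,L)\leq\alpha$ for all $x\in N(S,\delta)$. Since $L$ is invariant under rotations, these two facts give $N(S,\delta)\subseteq\T D$. Thus $S\in G(R,\eps)$, contradicting $S\in A$.
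\end{proof}

\begin{lemma}\label{lemma:cauchy}
Let $R\in\Lin(X,Z)$ and $S\in\bigcap_nG(R,1/n)$. Then there is $z\in Z$ such that, for every maximizing sequence $(x_n)$ of $S$, there is $(\theta_n)\subseteq\T$ with $R(\theta_nx_n)\longrightarrow z$.
\end{lemma}

\begin{proof}
The pseudometric $d(z,z')=\min_{\theta\in\T}\|z-\theta z'\|$ on $Z$ is complete, because a $d$-Cauchy sequence has a subsequence which becomes norm Cauchy after its terms are rotated. The $d$-diameter of $R(N(S,\delta))$ tends to $0$ with $\delta$. Hence $(Rx_n)$ is $d$-convergent for every maximizing sequence $(x_n)$. Interlacing two such sequences shows that they have the same $d$-limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first prove (b) for every admissible set $\E\subseteq\RN(X,Y)$. By Lemma~\ref{lemma:cauchy} with $R=S$, the set $\E\setminus\UQNA(X,Y)$ is covered by the sets
\[
B_n=\{S\in\E\colon S\notin G(S,1/n)\},\qquad n\in\N.
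\]
Let $A\subseteq B_n$ be nonempty, fix $R\in A$, and put $U=\{S\in A\colon\|S-R\|<1/(4n)\}$. For $D\subseteq B_X$ we have $\diam S(D)\leq\diam R(D)+2\|S-R\|$. Hence $U\subseteq\E\setminus G(R,1/(2n))$, and $U$ is $\sigma$-porous by Proposition~\ref{prop:key}. By Lemma~\ref{lemma:local}, so is $B_n$.

To prove (a), define $T_{x^*}\in\RN(X,Y\oplus_1\KK)$ by $T_{x^*}x=(Tx,x^*(x))$. The set $\E=\{T_{x^*}\colon x^*\in X^*\}$ is isometric to $X^*$. It is admissible, as one sees by taking $y=(0,\theta)$ with a suitable $\theta\in\T$. So, for $x^*$ outside a $\sigma$-porous set, $T_{x^*}$ uniquely quasi attains its norm toward some $(y_0,t_0)$. After a rotation, $t_0\geq0$.

We now finish as in \cite{CCJM}. Choose $v\in S_Y$ with $y_0=\|y_0\|v$, and define $J\colon Y\oplus_1\KK\longrightarrow Y$ by $J(y,t)=y+tv$. Then $\|J\|=1$ and $\|J(y_0,t_0)\|=\|y_0\|+t_0=\|T_{x^*}\|$. Hence $S=JT_{x^*}=T+x^*\otimes v$ has the same norm as $T_{x^*}$, and every maximizing sequence of $S$ is maximizing for $T_{x^*}$. It follows that $S$ uniquely quasi attains its norm toward $J(y_0,t_0)$.
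\end{proof}

The porosity statement gives new information already for spaces with the RNP.

\begin{corollary}\label{coro:RNP}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item[\textup{(a)}] If $X$ has the RNP, then $\Lin(X,Y)\setminus\ASE(X,Y)$ is $\sigma$-porous.
\item[\textup{(b)}] If $Y$ has the RNP, then $\Lin(X,Y)\setminus\UQNA(X,Y)$ is $\sigma$-porous.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use Proposition~\ref{prop:key} and Lemma~\ref{lemma:cauchy} with $R=\Id_X$. Part (b) is a case of Theorem~\ref{theo:main}.(b).
\end{proof}

Here is a simple pair which is covered neither by Bourgain's theorem nor by \cite[Theorem~3.1]{CCJM}.

\begin{example}
{\slshape If $X$ is isomorphic to $\ell_1\oplus c_0$ and $Y$ is isomorphic to $L_1[0,1]$, then $\UQNA(X,Y)$ is dense in $\Lin(X,Y)$, while the strong Radon-Nikod\'ym operators are not.}

Indeed, operators from $c_0$ to $L_1[0,1]$ are compact and $\ell_1$ has the RNP, so $\Lin(X,Y)=\RN(X,Y)$. The surjections form a nonempty open set, and none of them is strong Radon-Nikod\'ym because $Y$ fails the RNP.
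\end{example}

\section{The converse: a characterization of Radon-Nikod\'ym operators}\label{sec:converse}

We now show that no weaker isomorphic hypothesis on $T$ can give the approximation in Theorem~\ref{theo:main}.

\begin{theorem}\label{theo:char}
For $T\in\Lin(X,Y)$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $T$ is a Radon-Nikod\'ym operator.
\item[\textup{(b)}] $T\in\overline{\UQNA(X',Y')}$ for all renormings $X'$ of $X$ and $Y'$ of $Y$.
\item[\textup{(c)}] For some $\eps>0$, $T\in\overline{\QNA(X',Y')}$ for all $(1+\eps)$-renormings $X'$ of $X$ and $Y'$ of $Y$.
\item[\textup{(d)}] For some $\eps>0$, $T\in\overline{\UQNA(X',Y)}$ for all $(1+\eps)$-renormings $X'$ of $X$.
\end{enumerate}
\end{theorem}

The plan comes from \cite{Lin,Bou,Huff}: we attach a non-dentable set to the unit ball of the domain and make the range rotund. In \cite{CCJM}, the passage from norm attainment to quasi norm attainment requires an isomorphic embedding. Our operators are arbitrary, so we work with the limit vector in $Y$ instead.

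Call a nonempty bounded set $K\subseteq X$ \emph{$T$-nondentable} if there is $\delta>0$ such that $\diam T(\Sigma)>\delta$ for every slice $\Sigma$ of $K$. This property is preserved by translations, positive dilations and renormings.

\begin{lemma}\label{lemma:countable}
If $T\notin\RN(X,Y)$, then there is a countable $T$-nondentable set containing $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:reinov}, there are a nonempty bounded set $C$ and $\delta>0$ such that $\diam T(\Sigma)>2\delta$ for all slices $\Sigma$ of $C$. By the Hahn-Banach theorem, each $x\in C$ lies in the closed convex hull of $\{z\in C\colon\|Tz-Tx\|>\delta\}$, and hence in that of a countable subset $C_x$ of this set. Starting from one point and iterating, we get a countable set $K\subseteq C$ with $C_x\subseteq K$ for all $x\in K$. Any slice of $K$ containing $x$ meets $C_x$, so $K$ is $T$-nondentable. Finally, translate $K$.
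\end{proof}

Say that the norm of $Y$ is \emph{rotund along} a subspace $Z$ if
\[
\limsup_k\|w_k-u\|\leq8\dist(u,Z)
\]
whenever $u,w_k\in Y$ satisfy $\|w_k\|\leq\|u\|$ and $\|w_k+u\|\longrightarrow2\|u\|$. For $Z=Y$ this is local uniform rotundity (LUR). Not every space has an LUR renorming, but the classical construction for separable spaces (see \cite[Chapter~II]{DGZ}) gives what we need.

\begin{lemma}\label{lemma:rotund}
Let $Z$ be a separable subspace of $Y$ and let $0<\eta\leq1$. Then $Y$ has a norm $\nn{\cdot}$ which is rotund along $Z$ and satisfies $\|\cdot\|\leq\nn{\cdot}\leq(1+\eta)\|\cdot\|$.
\end{lemma}

\begin{proof}
Take finite-dimensional subspaces $E_n\subseteq Z$ whose union is dense in $Z$, and $(y_n^*)\subseteq B_{Y^*}$ with $\|z\|=\sup_n|y_n^*(z)|$ for $z\in Z$. Put
\[
\nn{y}^2=\|y\|^2+\eta\sum_{n=1}^\infty2^{-n}\bigl(\dist(y,E_n)^2+|y_n^*(y)|^2\bigr).
\]
Here and in the rest of the proof, distances refer to $\|\cdot\|$. The stated bounds are clear.

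Suppose that $\nn{w_k}\leq\nn{u}$ and $\nn{w_k+u}\longrightarrow2\nn{u}$. Every seminorm $q$ satisfies
\[
2q(w_k)^2+2q(u)^2-q(w_k+u)^2\geq\bigl(q(w_k)-q(u)\bigr)^2\geq0.
\]
The left-hand side tends to $0$ for $q=\nn{\cdot}$, and hence for each seminorm in the sum. For $q=|y_n^*|$ it equals $|y_n^*(w_k-u)|^2$. So, for every $n$,
\[
\dist(w_k,E_n)\longrightarrow\dist(u,E_n)\qquad\text{and}\qquad y_n^*(w_k-u)\longrightarrow0.
\]
Given $\rho>\dist(u,Z)$, fix $n$ with $\dist(u,E_n)<\rho$. For large $k$ we can write $w_k-u=e_k+r_k$ with $e_k\in E_n$ and $\|r_k\|<2\rho$. Each cluster point $e$ of the bounded sequence $(e_k)$ satisfies $|y_j^*(e)|\leq2\rho$ for all $j$, so $\|e\|\leq2\rho$. Thus $\limsup_k\|w_k-u\|\leq4\dist(u,Z)$. Passing to $\nn{\cdot}$ costs a factor of at most $2$.
\end{proof}

\begin{lemma}\label{lemma:obstruction}
Let $T\in\Lin(X,Y)$, let $K\subseteq B_X$ be $T$-nondentable, and let $B_0\subseteq X$ be a nonempty bounded absolutely convex set. Suppose that
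\[
B_X\subseteq\overline{\aco}(B_0\cup K)\qquad\text{and}\qquad\sup_{x\in B_0}\|Tx\|<\sup_{x\in K}\|Tx\|.
\]
Then $T\notin\overline{\UQNA(X,Y)}$. If, moreover, the norm of $Y$ is rotund along a subspace $Z\supseteq T(K)$, then $T\notin\overline{\QNA(X,Y)}$.
\end{lemma}

\begin{proof}
Let $\delta$ witness that $K$ is $T$-nondentable. Let $S$ quasi attain its norm toward $u$, with $\gamma=\|S-T\|$ so small that $\sup_{B_0}\|Sx\|<\sup_K\|Sx\|$. Then $\|S\|=\sup_K\|Sx\|>0$. Write
\[
u=\lim_kS\bigl(\lambda_ka_k+(1-\lambda_k)b_k\bigr),\qquad a_k\in\aco(K),\ b_k\in B_0,\ \lambda_k\in[0,1].
\]
Since $\|u\|=\|S\|$, we must have $\lambda_k\longrightarrow1$, and so $Sa_k\longrightarrow u$.

Take $y^*\in S_{Y^*}$ with $y^*(u)=\|S\|$. Then $\sup_K|y^*(Sx)|=\|S\|$. By compactness of $\T$, there is $\theta\in\T$ with $\sup_K\re\theta y^*(Sx)=\|S\|$. Replacing $y^*$, $u$, $a_k$ by $\theta y^*$, $\bar\theta u$, $\bar\theta a_k$, we may assume that $\theta=1$. The slices of $K$ determined by $S^*y^*$ now provide $x_k,x_k'\in K$ with $\|Tx_k-Tx_k'\|>\delta$ such that both $y^*(Sx_k)$ and $y^*(Sx_k')$ tend to $\|S\|$. In particular,
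\begin{equation}\label{eq:far}
\|Sx_k-Sx_k'\|>\delta-2\gamma.
\end{equation}

If $S\in\UQNA(X,Y)$, then $S$ uniquely quasi attains its norm toward $u$. So $S(\theta_kx_k)\longrightarrow u$ for some $(\theta_k)\subseteq\T$, and applying $y^*$ gives $\theta_k\longrightarrow1$. Hence $Sx_k\longrightarrow u$, and likewise $Sx_k'\longrightarrow u$. By \eqref{eq:far}, $\gamma\geq\delta/2$.

Suppose instead that the norm is rotund along $Z\supseteq T(K)$. As $Ta_k\in Z$ and $\|a_k\|\leq1$, we have $\dist(u,Z)\leq\gamma$. Also $\|Sx_k\|\leq\|u\|$ and $\|Sx_k+u\|\longrightarrow2\|u\|$, so $\limsup_k\|Sx_k-u\|\leq8\gamma$. The same holds for $x_k'$, and \eqref{eq:far} gives $\gamma\geq\delta/18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:char}]
Theorem~\ref{theo:main} gives (a)$\Rightarrow$(b), and (b) clearly implies (c) and (d).

Suppose that (a) fails, and let $0<\eps<1$. We may assume that $\|T\|=1$. Take $K_0$ from Lemma~\ref{lemma:countable}, and $x_0\in X$ with $\|x_0\|<1+\eps$ and $\|Tx_0\|>1+\eps/2$. Choose $t>0$ so small that $K=x_0+tK_0\subseteq(1+\eps)B_X$. Let $X'$ be the $(1+\eps)$-renorming with unit ball $\overline{\aco}(B_X\cup K)$. Let $Y'=(Y,\nn{\cdot})$ be given by Lemma~\ref{lemma:rotund} for $\eta=\eps/2$ and the closed linear span $Z$ of $T(K)$. Then
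\[
\sup_{x\in B_X}\|Tx\|\leq\sup_{x\in B_X}\nn{Tx}\leq1+\frac\eps2<\|Tx_0\|\leq\nn{Tx_0}.
\]
Since $x_0\in K$, Lemma~\ref{lemma:obstruction} applies with $B_0=B_X$. It gives $T\notin\overline{\QNA(X',Y')}$ and $T\notin\overline{\UQNA(X',Y)}$, so (c) and (d) fail.
\end{proof}

We can now describe the pairs of spaces for which denseness does not depend on the norms. This extends \cite[Corollary~3.8]{CCJM}.

\begin{corollary}
The set $\QNA(X',Y')$ is dense in $\Lin(X',Y')$ for all renormings $X'$ of $X$ and $Y'$ of $Y$ if and only if $\Lin(X,Y)=\RN(X,Y)$. In this case, the complement of $\UQNA(X',Y')$ is $\sigma$-porous for all such renormings.
\end{corollary}

\subsection{An application: endomorphisms and a single norm}
When $X=Y$, it is natural to use the same norm in the domain and in the range. Multiples of the identity then always attain their norm. They turn out to be the only new operators that appear.

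\begin{theorem}\label{theo:endo}
Let $T\in\Lin(X,X)$. Then $T\in\overline{\QNA(X',X')}$ for every renorming $X'$ of $X$ if and only if $T$ is a Radon-Nikod\'ym operator or a multiple of the identity.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{theo:main}. Suppose that $T$ is of neither kind and that $\|T\|=1$. There is $x_0$ with $\|x_0\|=1/4$ such that $x_0$ and $Tx_0$ are linearly independent. Choose $f\in X^*$ with $f(x_0)=0$ and $f(Tx_0)=1$, so that $\|f\|\geq4$. Put
\[
\rho=\frac1{4\|f\|},\qquad M=\frac2\rho,\qquad\|x\|_0=\max\{\|x\|,M|f(x)|\}.
\]
Take $K_0$ from Lemma~\ref{lemma:countable}, and let $Z$ be the closed linear span of $\{Tx_0\}\cup T(K_0)$. Lemma~\ref{lemma:rotund} gives a norm $\|\cdot\|_2$, rotund along $Z$, with $\|\cdot\|_0\leq\|\cdot\|_2\leq2\|\cdot\|_0$. Since $\|x_0\|_2\leq1/2$, we can fix $t>0$ such that $\|x\|_2\leq1$ on $K=x_0+tK_0$.

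Let $\|\cdot\|_1$ be the norm with unit ball $\overline{\aco}(\rho B_X\cup K)$, so that $\|\cdot\|_1\leq\|\cdot\|/\rho$. Write $X_j=(X,\|\cdot\|_j)$ for $j=1,2$, and let $X'$ be $X$ with the norm $\max\{\|\cdot\|_1,\|\cdot\|_2\}$. Then
\[
K\subseteq B_{X'}\subseteq\overline{\aco}(\rho B_X\cup K)\qquad\text{and}\qquad B_{X'}\subseteq B_X.
\]
For $x\in\rho B_X$ we have $\|Tx\|_2\leq2M\|f\|\rho=M/2$, whereas $\|Tx_0\|_2\geq M$. By Lemma~\ref{lemma:obstruction}, $T\notin\overline{\QNA(X',X_2)}$.

The norm of $T$ is at most $1/\rho=M/2$ in $\Lin(X',X_1)$ and at least $M$ in $\Lin(X',X_2)$. So every $S$ close enough to $T$ satisfies
\[
\|S\|_{\Lin(X',X_1)}<\|S\|_{\Lin(X',X_2)}=\|S\|_{\Lin(X',X')}.
\]
Suppose that such an $S$ quasi attains its norm toward $u$ as an element of $\Lin(X',X')$. Since $\|u\|_1\leq\|S\|_{\Lin(X',X_1)}$, we get $\|u\|_2=\|S\|_{\Lin(X',X_2)}$, and hence $S\in\QNA(X',X_2)$. Therefore $T\notin\overline{\QNA(X',X')}$.
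\end{proof}

It follows that one renorming is enough in the Bourgain-Huff characterization of the RNP. For spaces isomorphic to a square this can be deduced from \cite{Huff}. The general case has circulated as a question, for instance in lectures of M.~Mart\'in, and we know of no earlier solution.

\begin{corollary}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $X$ has the RNP.
\item[\textup{(b)}] $\NA(X',X')$ is dense in $\Lin(X',X')$ for every renorming $X'$ of $X$.
\item[\textup{(c)}] $\QNA(X',X')$ is dense in $\Lin(X',X')$ for every renorming $X'$ of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Bourgain's theorem (or Corollary~\ref{coro:RNP}), and (b)$\Rightarrow$(c) is trivial. If $X$ fails the RNP, then the sum of $\Id_X$ and a rank-one operator is neither Radon-Nikod\'ym nor a multiple of $\Id_X$. So (c) fails by Theorem~\ref{theo:endo}.
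\end{proof}

\section{Strictly convex range spaces: a counterexample}\label{sec:strict}

Write $L_1=L_1[0,1]$, and $|E|$ for the Lebesgue measure of $E$. J.~J.~Uhl \cite{Uhl} proved that a strictly convex space $Y$ has the RNP if $\NA(L_1,Y)$ is dense. Problem~7.2 of \cite{CCJM} asks whether the denseness of $\QNA(L_1,Y)$ is enough.

The answer is positive when $Y$ is LUR (compare \cite[Section~3]{RSE}). Indeed, suppose that $Y$ fails the RNP. The usual exhaustion argument \cite[Chapter~V]{DU} gives a set $A$ of positive measure, $T\in\Lin(L_1(A),Y)$ and $\delta>0$ such that $\{T(\chi_F/|F|)\colon F\subseteq E,\ |F|>0\}$ has diameter greater than $\delta$ for every $E\subseteq A$ of positive measure. The set $K$ of probability densities on $A$ is then $T$-nondentable. As $L_1(A)$ is isometric to $L_1$, it remains to apply Lemma~\ref{lemma:obstruction} with $B_0=\{0\}$ and $Z=Y$.

For strictly convex spaces the answer is negative.

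\begin{theorem}\label{theo:strict}
There is a strictly convex space $Y$ isomorphic to $c_0\oplus\ell_1$, and hence failing the RNP, such that $\QNA(L_1,Y)$ is dense in $\Lin(L_1,Y)$.
\end{theorem}

We use the fact that operators from $L_1$ to $c_0$ are narrow \cite{KP}, in the following form.

\begin{lemma}\label{lemma:narrow}
Let $|A|>0$ and $U\in\Lin(L_1(A),c_0)$. Then there are disjoint sets $A_k\subseteq A$ of positive measure such that $U(\chi_{A_k}/|A_k|)$ converges in norm.
\end{lemma}

\begin{proof}
Write $m(E)=U(\chi_E/|E|)$. Given $E\subseteq A$ of positive measure and $p\in\N$, split $E$ into $p$ sets of equal measure, and take a Rademacher sequence on each of them. These sequences are weakly null. So we can successively pick one term of each in such a way that the $p$ images are within $1/p^2$ of disjointly supported truncations of themselves. The sum $r$ of the chosen terms satisfies $\|Ur\|\leq(\|U\|+1)/p$. The sets $E^\pm=\{r=\pm1\}$ split $E$ in halves, and $m(E^\pm)=m(E)\pm Ur/|E|$.

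Starting from $E_0=A$ and taking $p$ large at each step, we can therefore split $E_{k-1}$ into halves $A_k$ and $E_k$ with $m(A_k)$ and $m(E_k)$ within $2^{-k}$ of $m(E_{k-1})$. Then $(m(A_k))$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:strict}]
\emph{Step 1: the space.} Let $W$ be the $\ell_1$-sum of countably many copies of $\ell_1$. We write its elements as $b=(b_k)$, and $\iota_k\colon\ell_1\longrightarrow W$ for the $k$-th inclusion. Give $W$ the norm
\[
\|b\|_W=\sup_{m\in\N}\,(1+2^{-m})\sum_{k\leq m}\|b_k\|_1,
\]
which lies between $\sum_k\|b_k\|_1$ and $\frac32\sum_k\|b_k\|_1$. If $b\neq0$ and $b_k=0$ for $k>m$, then there is $r>0$ such that
\begin{equation}\label{eq:flat}
\|b+\iota_kh\|_W=\|b\|_W\qquad\text{whenever }k>m\text{ and }\|h\|_1\leq r.
\end{equation}
Indeed, with $s=\sum_k\|b_k\|_1$, it suffices that $(1+2^{-m-1})(s+r)\leq(1+2^{-m})s$.

Define $\Delta\colon\ell_\infty\longrightarrow\ell_1$ by $\Delta a=(2^{-n}a(n))_n$. For $(a,b)\in\ell_\infty\times W$, put
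\begin{gather*}
Q(a,b)=\Bigl(\Delta a+\sum\nolimits_kb_k,\ (2^{-k}b_k)_k\Bigr)\in\ell_2\oplus_2\ell_2(\ell_2),\\
\nn{(a,b)}=\max\{\|a\|_\infty,\|b\|_W\}+\|Q(a,b)\|.
\end{gather*}
Note that $\nn{(a,b)}\leq2\|a\|_\infty+\frac52\|b\|_W$. Let $Y=(c_0\times W,\nn{\cdot})$. This space is isomorphic to $c_0\oplus\ell_1$. It is strictly convex because $Q$ is an injective operator into a Hilbert space.

Since $W$ has the RNP, each $T\in\Lin(L_1,Y)$ has the form $Tx=\int xg$ for a bounded kernel $g=(\varphi,\psi)\colon[0,1]\longrightarrow\ell_\infty\times W$. Here $\psi$ is Bochner measurable, while $\varphi$ has measurable coordinates $\varphi_n$ and is integrated coordinatewise. Moreover,
\begin{equation}\label{eq:kernel}
\|T\|=\esssup_t\nn{g(t)}.
\end{equation}
The inequality $\leq$ is the triangle inequality. For the other one, note that for almost every $t$ the means of $g$ over $[t,t+s]$ tend to $g(t)$ as $s\to0$, coordinatewise in the first component and in norm in the second. On bounded sets, $\nn{\cdot}$ is lower semicontinuous for this convergence.

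\emph{Step 2: localization.} Let $\|T\|=1$ and $\eps>0$. We may assume that $\nn{g(t)}\leq1$ for all $t$. Choosing the parameters from countable dense sets, we find a set $A$ of positive measure, $n_0\in\N$, $\sigma>0$, and a nonzero $b\in W$ with $b_k=0$ for all $k$ beyond some $m$, such that for $t\in A$
\[
\nn{g(t)}>1-\eps,\qquad\sigma-\eps<|\varphi_{n_0}(t)|\leq\|\varphi(t)\|_\infty\leq\sigma,\qquad\|\psi(t)-b\|_W<\eps.
\]
Take $r$ as in \eqref{eq:flat}, and $N\geq n_0$ with $2^{1-N}\sigma\leq\min\{r,\eps\}$. After shrinking $A$ to a smaller set of positive measure, there are scalars $c_1,\dots,c_N$ with $|c_n|\leq\sigma=|c_{n_0}|$ and $|\varphi_n(t)-c_n|<\eps$ for all $t\in A$ and $n\leq N$. Put
\[
\widetilde\varphi(t)=(c_1,\dots,c_N,\varphi_{N+1}(t),\varphi_{N+2}(t),\dots)\qquad\text{for }t\in A.
\]
This is the kernel of an operator from $L_1(A)$ to $c_0$. By Lemma~\ref{lemma:narrow}, there are disjoint sets $A_k\subseteq A$ of positive measure such that the means $a_k$ of $\widetilde\varphi$ over $A_k$ converge in norm to some $a\in c_0$. The vector $a$ begins with $c_1,\dots,c_N$, and $\|a\|_\infty=\|\widetilde\varphi(t)\|_\infty=\sigma$ for $t\in A$. Let $u=(a,b)\in Y$ and $\mu=\nn{u}>0$.

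\emph{Step 3: the perturbation.} For $t\in A_k$, define
\[
h(t)=\Delta\bigl(a-\widetilde\varphi(t)\bigr),\qquad\widetilde g(t)=\bigl(\widetilde\varphi(t),\ b+\iota_{m+k}h(t)\bigr).
\]
Then $\|h(t)\|_1\leq2^{1-N}\sigma\leq\min\{r,\eps\}$. By \eqref{eq:flat}, the maximum in the definition of $\nn{\cdot}$ takes the same value at $\widetilde g(t)$ and at $u$. Also, the choice of $h$ gives
\[
Q\widetilde g(t)-Qu=\bigl(0,\ 2^{-m-k}\iota_{m+k}h(t)\bigr).
\]
Therefore
\[
\bigl|\nn{\widetilde g(t)}-\mu\bigr|\leq2^{-k}\eps\qquad\text{for }t\in A_k.
\]
Moreover, $\nn{\widetilde g(t)-g(t)}\leq2\eps+\frac52\bigl(\eps+\frac32\eps\bigr)<9\eps$, and so $|\mu-1|\leq11\eps$.

Let $\tau_k=\mu/(\mu+2^{-k}\eps)$. Let $S$ be the operator whose kernel is $\tau_k\widetilde g$ on each $A_k$ and $\mu g$ outside $\bigcup_kA_k$. It sends the functions supported on any one of these sets into $Y$, so $S\in\Lin(L_1,Y)$. On $A_k$ we have $\nn{\tau_k\widetilde g}\leq\mu$ and $\nn{\tau_k\widetilde g-\widetilde g}\leq2^{-k}\eps$. Hence \eqref{eq:kernel} gives $\|S\|\leq\mu$ and $\|S-T\|\leq11\eps$. Finally,
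\[
S\bigl(\chi_{A_k}/|A_k|\bigr)=\tau_k\bigl(a_k,\ b+\iota_{m+k}\Delta(a-a_k)\bigr)\longrightarrow u.
\]
As $\nn{u}=\mu$, we conclude that $S\in\QNA(L_1,Y)$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Both renormings are needed}
Neither renorming can be dropped from Theorem~\ref{theo:char}.(c), as the identity of $c_0$ shows. On the one hand, $\NA(X,c_0)$ is dense for every $X$ \cite{Lin}. On the other hand, $c_0$ has a renorming $X$ with property $\alpha$, and then $\NA(X,Y)$ is dense for every $Y$ \cite{Sch}. In particular, for one fixed pair of norms the Radon-Nikod\'ym condition is sufficient but not necessary.

\subsection{Keeping the norm of the range}
If $Y$ is LUR, the proof of Theorem~\ref{theo:char} works with $Y'=Y$. Theorem~\ref{theo:strict} shows that strict convexity cannot replace the rotundity hypothesis of Lemma~\ref{lemma:obstruction}. However, it concerns only the usual norm of $L_1$, and we have not been able to decide the following.

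\begin{problem}
Let $Y$ be strictly convex and let $T\in\Lin(X,Y)\setminus\RN(X,Y)$. Is there a renorming $X'$ of $X$ such that $T\notin\overline{\QNA(X',Y)}$?
\end{problem}

\end{document}
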